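\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\spht}{\mathbb{S}^{n-1}\times\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{The Volume of the Cone of Convex Forms by Counting Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman bounded the volume of the cone of convex forms from below. He
concluded that, in any fixed even degree at least four, this cone is
asymptotically as large as the cone of nonnegative forms and much larger
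than the cone of sums of squares. We give a short elementary proof of his
bound, in all degrees and dimensions and with a better constant. In a
suitable ball around $(x_1^2+\ldots+x_n^2)^d$, the forms that are not convex
are covered by slightly smaller balls, and we add up their volumes. The
argument works in any Euclidean metric. It uses no $L^{2k}$ norms, no
spherical harmonics and no sharp inequality for derivatives.
\end{abstract}
\maketitle

\section{Introduction and Results.}

Let $P_{m,k}$ denote the space of real forms of degree $k$ in $m$ variables,
and let $\norm{f}_\infty$ be the maximum of $|f|$ on the unit sphere. If $A$
lies in a Euclidean space of dimension $D$ with unit ball $\Sigma$, or in a
translate of that space, we measure it by its volume radius
$$\vrad(A,\Sigma)=\left(\frac{\Vol A}{\Vol\Sigma}\right)^{1/D}.$$
Throughout, $m,n\geq2$ and $d\geq1$.

\subsection{General Bound.}
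Our tool is the following statement. It says that a typical member of a large
linear family of forms is much smaller than the largest member.

\begin{theorem}\label{general}
Let $W$ be a Euclidean space of dimension $D$ with unit ball $\Sigma$. Let
$w\mapsto f_w$ be a linear map from $W$ to $P_{m,2d}$, and let $L>0$ satisfy
$\norm{f_w}_\infty\leq L$ for all $w\in\Sigma$. Then
$$\norm{f_w}_\infty\leq L\sqrt{\frac{32\,m\ln(2d+1)}{D}}$$
for all $w\in\Sigma$ outside a set of volume at most $2^{1-m}\Vol\Sigma$.
\end{theorem}

This takes the place of the bound for sections of duals of orbitopes in
\cite[Theorem 1.1]{B09}. Applying that bound requires a separate comparison of
$L^\infty$ and $L^{2k}$ norms on a group. Theorem \ref{general} needs only the
number $L$.

\subsection{Nonnegative Forms.}
Write $\sigma$ for the uniform probability measure on $\sph$ or on $\spht$, and
put $r^{2d}=(x_1^2+\ldots+x_n^2)^d$. The forms of integral zero on $\sph$ make up
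a subspace $M\subset P_{n,2d}$ of dimension
$$D_M=\binom{n+2d-1}{2d}-1\geq2.$$
Let $\Sigma_2$ be the unit ball of $M$ for the norm $\norm{\cdot}_2$ of
$L^2(\sigma)$. Inside the hyperplane $r^{2d}+M$, let $Pos'_{n,2d}$ be the set of
nonnegative forms and $Sq'_{n,2d}$ the set of sums of squares. Blekherman
\cite{B06} proved that for fixed $d$
\begin{equation}\label{upper}
\vrad(Pos'_{n,2d},\Sigma_2)=O(n^{-1/2}),\qquad
\vrad(Sq'_{n,2d},\Sigma_2)=O(n^{-d/2}),
\end{equation}
and that both orders are exact. (The second exponent is misquoted in \cite{B09}
as $-d+1/2$.) We do not use his lower bounds. The upper bounds are quoted
without proof in \cite{B09}; for completeness we derive them in
Section \ref{uppersec}.

\subsection{Convex Forms.}
Let $K'_{n,2d}$ be the set of convex forms in $r^{2d}+M$. It lies in
$Pos'_{n,2d}$, because a convex even form satisfies
$2p(x)=p(x)+p(-x)\geq2p(0)=0$. Following \cite{B09}, we write $H_p$ for the
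Hessian of $p$ and set
$$B_p(x,y)=y^TH_p(x)\,y,\qquad \norm{p}_H^2=\int_{\spht}B_p^2\,d\sigma.$$
This is a Euclidean norm, since $B_p(x,x)=2d(2d-1)p(x)$. Its unit ball in $M$ is
denoted by $\Sigma_H$. The form $B_p$ belongs to the space $Bi_{2n,2d}$ of forms
of degree $2d-2$ in $x$ and degree $2$ in $y$, whose dimension is
$$D_{bi}=\binom{n+2d-3}{2d-2}\binom{n+1}{2}.$$
The main result is Blekherman's bound \cite[Theorem 1.2]{B09}, with the
constant $9$ in place of $9e^2\sqrt2$.

\begin{theorem}\label{convex}
For all $n\geq2$ and $d\geq1$,
$$\left(\frac{\Vol K'_{n,2d}}{\Vol\Sigma_H}\right)^{1/D_M}\geq
\frac{2d}{9\sqrt{n\ln(2d+1)}}\sqrt{\frac{D_M}{D_{bi}}}.$$
\end{theorem}

The same proof, run in the $L^2$ metric, gives his comparison of the three
cones.

\begin{cor}\label{compare}
Fix $d\geq2$ and let $n\to\infty$. With respect to $\Sigma_2$, the volume radii
of $K'_{n,2d}$ and $Pos'_{n,2d}$ are both $\Theta(n^{-1/2})$, while that of
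$Sq'_{n,2d}$ is $O(n^{-d/2})$. Moreover, there is $c(d)>0$ such that a uniformly
random form in the ball $r^{2d}+c(d)n^{-1/2}\Sigma_2$ is convex and not a sum of
squares with probability tending to $1$.
\end{cor}

We know of two earlier proofs of the volume comparison. The one in \cite{B09}
uses the method of \cite{BB,B06}. The volume is bounded through an average of
$L^\infty$ norms, these are replaced by $L^{2k}$ norms using Barvinok's
inequality \cite{Bar} and a dimension count for tensor powers, and the high
moments are integrated. A decomposition into spherical harmonics then converts
the Hessian metric to the $L^2$ metric. The later and shorter proof in
\cite{B13} deduces from Kellogg's inequality that a form which is nearly
constant on the sphere is convex \cite[Theorem 4.75]{B13}. This reduces the
problem to the lower bound for nonnegative forms, which rests on the same
$L^{2k}$ method. Saunderson \cite{Sau} used this convexity criterion to exhibit
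a convex quartic in $272$ variables that is not a sum of squares; his argument
does not estimate volumes. There is no such example among quaternary quartics
\cite{EK} or ternary sextics \cite{MW}.

The proof below dispenses with the $L^{2k}$ method, the comparison of metrics
and Kellogg's inequality. For Theorems \ref{general} and \ref{convex} it quotes
no outside result. From \cite{B09} we keep the bi-form $B_p$, the Hessian of
$r^{2d}$, and the classical formula for the norm of a point evaluation, which we
reprove. The devices we use instead are also classical. Testing a random
polynomial on a finite set goes back to Salem and Zygmund (see
\cite[Chapter 6]{Kah}), enclosing a cap in a smaller ball is taken from
\cite[Lecture 2]{Ball}, and nets are a standard way to estimate volumes of
related cones in quantum information theory \cite{AS}. Our contribution is to
show that they suffice for the full theorem, including its dependence on the
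degree.

The proof of Theorem \ref{convex} occupies Sections \ref{generalsec},
\ref{ballsec} and \ref{sizesec}. Section \ref{orbsec}, on which nothing else
depends, recovers the orbitope bound of \cite{B09}.

\section{Volume Bound on the Set of Large Forms.}\label{generalsec}

There are two steps. We find a finite set of points that detects the maximum of
every form up to a factor of $2$. Then we enclose the forms that are large at
one of these points in two balls. Only the logarithm of the number of points
matters, so a crude estimate of derivatives is enough.

\begin{lemma}\label{net}
There is a set $Z\subset\mathbb{S}^{m-1}$ with $|Z|\leq2^{-m}(2d+1)^{4m}$ such
that $\norm{f}_\infty\leq2\max_{z\in Z}|f(z)|$ for every $f\in P_{m,2d}$.
\end{lemma}

\begin{proof}
On a great circle with arc length $\theta$ we have
$f=\sum_{|j|\leq d}c_je^{2ij\theta}$. The Fourier coefficients satisfy
$|c_j|\leq\norm{f}_\infty$, so
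\begin{equation}\label{deriv}
|df/d\theta|\leq2d(d+1)\norm{f}_\infty.
\end{equation}
Put $a=(2d+1)^2$, and note that $a\geq9$ and $2d(d+1)<a/2$. Let $Z$ be a maximal
subset of the sphere with mutual distances at least $\delta=1/(2a)$. The open
balls of radius $\delta/2$ around its points are disjoint and lie in a ball of
radius $1+\delta/2$. Hence $|Z|\leq(1+4a)^m\leq(a^2/2)^m$. By maximality, a point
where $|f|=\norm{f}_\infty$ is within distance $\delta$ of some $z\in Z$, and so
is joined to $z$ by an arc of length at most $2\delta=1/a$. By \eqref{deriv},
$f$ changes by at most $\norm{f}_\infty/2$ along this arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Rescale so that $L=1$, and put $t=\sqrt{8m\ln(2d+1)/D}$. We must bound the volume
of the set of $w\in\Sigma$ with $\norm{f_w}_\infty>2t$. It is empty unless $t<1$.

For $z\in Z$ write $f_w(z)=\ip{w}{u_z}$ with $u_z\in W$. The hypothesis gives
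$|u_z|\leq1$. If $w\in\Sigma$ and $\norm{f_w}_\infty>2t$, then by Lemma \ref{net}
we have $\ip{w}{u}>t$ for one of the vectors $u=\pm u_z$, and therefore
\begin{equation}\label{cap}
|w-tu|^2=|w|^2-2t\ip{w}{u}+t^2|u|^2\leq1-t^2.
\end{equation}
So the set is covered by $2|Z|$ balls of radius $\sqrt{1-t^2}$. Their total
volume, divided by $\Vol\Sigma$, is
\[2|Z|(1-t^2)^{D/2}\leq2|Z|e^{-Dt^2/2}=2|Z|(2d+1)^{-4m}\leq2^{1-m}.\qedhere\]
\end{proof}

\section{Application to the Three Cones.}

\subsection{Convex Forms Fill Most of a Ball.}\label{ballsec}
Let $\beta(p)$ be the maximum of $|B_p|$ on $\spht$.

\begin{prop}\label{ball}
Let $\Sigma$ be the unit ball of any Euclidean norm on $M$, and suppose that
$\beta\leq L$ on $\Sigma$. Put
$$\rho=\frac{2d}{8\sqrt{n\ln(2d+1)}}\cdot\frac{\sqrt{D_M}}{L}.$$
Then convex forms take up a fraction at least $1-2^{1-2n}$ of the ball
$r^{2d}+\rho\Sigma$. In particular,
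$\vrad(K'_{n,2d},\Sigma)\geq\frac89\rho$.
\end{prop}

\begin{proof}
Every point of $\mathbb{S}^{2n-1}$ is $(x\cos\theta,y\sin\theta)$ with
$x,y\in\sph$. Thus $B_p$, regarded as an element of $P_{2n,2d}$, has
$\norm{B_p}_\infty=\kappa\beta(p)$, where
$\kappa=\max_\theta\cos^{2d-2}\theta\sin^2\theta>0$ does not depend on $p$. Apply
Theorem \ref{general} with $m=2n$ to the map $p\mapsto B_p/\kappa$. For all
$p\in\Sigma$ outside a fraction $2^{1-2n}$ we get
$$\beta(\rho p)\leq8\rho L\sqrt{n\ln(2d+1)/D_M}=2d.$$
At a unit vector $x$ the Hessian of $r^{2d}$ is
$2d\,I+4d(d-1)xx^T\succeq2d\,I$. So for these $p$ the Hessian of $r^{2d}+\rho p$
is positive semidefinite on the sphere, and by homogeneity everywhere. The last
claim follows from $(1-2^{1-2n})^{1/D_M}\geq\sqrt{7/8}>8/9$.
\end{proof}

\subsection{The Value of $L$.}\label{sizesec}

\begin{lemma}\label{size}
There is $C(d)$, independent of $n$, such that every $p\in M$ satisfies
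$$\beta(p)\leq\sqrt{D_{bi}}\,\norm{p}_H\qquad\text{and}\qquad
\beta(p)\leq C(d)\sqrt{D_M}\,\norm{p}_2.$$
\end{lemma}

\begin{proof}
Let $F$ be either $Bi_{2n,2d}$, viewed as functions on $\spht$, or $M$, viewed as
functions on $\sph$. Let $(e_i)$ be an orthonormal basis of $F$ in
$L^2(\sigma)$. The maximum of $f(z)^2$ over unit vectors $f\in F$ is
$\sum_ie_i(z)^2$. This maximum does not depend on $z$, because
$SO(n)\times SO(n)$, respectively $SO(n)$, acts transitively and preserves $F$
and $\sigma$. Integrating over $z$ shows that it equals $\dim F$. This proves the
first inequality, and also $\norm{p}_\infty\leq\sqrt{D_M}\norm{p}_2$.

On the finite dimensional space $P_{2,2d}$ we have
$\beta\leq C(d)\norm{\cdot}_\infty$ for some $C(d)$. The same inequality then
holds in $n$ variables, because $B_p(x,y)=\frac{d^2}{dt^2}p(x+ty)|_{t=0}$ depends
only on the restriction of $p$ to a two-dimensional subspace containing $x$
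and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Take $\Sigma=\Sigma_H$ and $L=\sqrt{D_{bi}}$ in Proposition \ref{ball}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compare}]
Take $\Sigma=\Sigma_2$ and $L=C(d)\sqrt{D_M}$ in Proposition \ref{ball}, so that
$\rho=c(d)n^{-1/2}$. The claims on volume radii follow from \eqref{upper} and
$K'_{n,2d}\subset Pos'_{n,2d}$. In the ball $r^{2d}+\rho\Sigma_2$, the fraction
of nonconvex forms is at most $2^{1-2n}$, and the fraction of sums of squares is
at most $(\vrad(Sq'_{n,2d},\Sigma_2)/\rho)^{D_M}$. Both tend to $0$ when
$d\geq2$.
\end{proof}

\subsection{The Upper Bounds.}\label{uppersec}
A reader willing to take \eqref{upper} from \cite{B06} can skip this subsection.
We use three standard inequalities.
\begin{enumerate}
\item[(a)] Hypercontractivity \cite[Chapter 5]{Jan}: if $g$ is a standard
Gaussian vector and $q$ is a real polynomial of degree at most $d$, then
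$\E q(g)^4\leq9^d(\E q(g)^2)^2$.
\item[(b)] The Milman--Pajor inequality \cite{MP}: a convex body
$Q\subset\mathbb{R}^D$ with centroid $0$ has $\Vol Q\leq2^D\Vol(Q\cap-Q)$.
\item[(c)] The Poincar\'e inequality: a smooth function $p$ of integral zero on
$\sph$ has $(n-1)\int p^2d\sigma\leq\int|\nabla_Sp|^2d\sigma$, where $\nabla_S$
is the gradient along the sphere.
\end{enumerate}
Sums of squares can also be handled by counting balls. We combine Lemma
\ref{net} with Maurey's sampling argument \cite{Pis}, a known way to bound the
volume of a polytope with few vertices (compare \cite{CP}).

\begin{proof}[Proof of \eqref{upper} for sums of squares]
Let $N=\dim P_{n,d}$, so that $2\leq N\leq D_M$, and let $S$ be the $L^2$ unit
sphere of $P_{n,d}$. Then $Sq'_{n,2d}=\conv\{q^2\mid q\in S\}$. For $q\in S$,
inequality (a) in polar coordinates reads
$$\E|g|^{4d}\int q^4d\sigma\leq9^d(\E|g|^{2d})^2\leq9^d\,\E|g|^{4d},$$
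so $\norm{q^2}_2\leq3^d$.

Let $Z\subset S$ be the set given by Lemma \ref{net} for quadratic forms in $N$
variables, and put $A=\{\pm2q^2\mid q\in Z\}$. It has at most $81^N$ elements,
each of norm at most $R=2\cdot3^d$. For any linear functional $\ell$ on
$P_{n,2d}$ the map $q\mapsto\ell(q^2)$ is a quadratic form, so
$\max_{q\in S}\ell(q^2)\leq\max_A\ell$. Hence $Sq'_{n,2d}\subset\conv A$.

A point $p\in\conv A$ is the mean of a random element of $A$. The average of $s$
independent copies of this element has mean square distance at most $R^2/s$
from $p$. Thus the balls of radius $R/\sqrt s$ around the at most $81^{Ns}$
possible averages cover $Sq'_{n,2d}$. Intersecting a ball with $r^{2d}+M$ does
not increase its radius. With $s=\lceil D_M/N\rceil\leq2D_M/N$ we obtain
\[\vrad(Sq'_{n,2d},\Sigma_2)\leq81^{Ns/D_M}\frac{R}{\sqrt s}
\leq81^2R\sqrt{\frac{N}{D_M}}=O(n^{-d/2}).\qedhere\]
\end{proof}

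For nonnegative forms we follow Blekherman's ideas of symmetrizing and passing
to gradients \cite{B06,B13}.

\begin{proof}[Proof of \eqref{upper} for nonnegative forms]
The convex body $Q=Pos'_{n,2d}-r^{2d}\subset M$ is invariant under rotations. Its
centroid is therefore constant on the sphere, and so equals $0$. If
$p\in Q\cap-Q$ then $\norm{p}_\infty\leq1$, and \eqref{deriv} gives
$|\nabla_Sp|\leq2d(d+1)$. By (c), $\norm{p}_2\leq2d(d+1)/\sqrt{n-1}$. Now (b)
yields $\vrad(Pos'_{n,2d},\Sigma_2)\leq4d(d+1)/\sqrt{n-1}$.
\end{proof}

\section{Sections of Duals of Orbitopes.}\label{orbsec}

Inequality \eqref{cap} also gives \cite[Theorem 1.1]{B09}, with the same
constant. Here the hypothesis itself concerns $2k$-th moments, so we average
them, as is done there.

\begin{prop}
Let a compact group $G$ with Haar probability measure $\mu$ act orthogonally on
a Euclidean space $V$ spanned by the orbit of $v$. For an integer $k\geq1$ put
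$\varphi(w)=(\int_G\ip{w}{gv}^{2k}d\mu)^{1/2k}$, and suppose that
$\max_g|\ip{w}{gv}|\leq\alpha_k\varphi(w)$ for all $w\in V$. Let $W\subset V$ be a
subspace of dimension $D\geq1$ with unit ball $\Sigma$, and let
$B_W^\circ=\{w\in W\mid\ip{w}{gv}\leq1\text{ for all }g\in G\}$. Then
$$\vrad(B_W^\circ,\Sigma)\geq\alpha_k^{-1}\sqrt{\frac{D}{2k\ip{v}{v}}}.$$
\end{prop}

\begin{proof}
Rescale so that $|v|=1$. Let $u\in W$ be a unit vector and let $0<s<1$. By
\eqref{cap}, the two caps of $\Sigma$ on which $\ip{w}{u}^2>s$ can be translated
into opposite halves of a ball of radius $\sqrt{1-s}$. So the average of
$\ip{w}{u}^{2k}$ over $\Sigma$ is at most
$$k\int_0^1s^{k-1}(1-s)^{D/2}ds=\prod_{j=1}^k\frac{2j}{D+2j}
\leq\left(\frac{2k}{D}\right)^k\frac{D}{D+2k}.$$
The projection of $gv$ to $W$ has length at most $1$, so the same bound holds for
the average of $\varphi^{2k}$ over $\Sigma$.

Since $\varphi$ is a norm, we can choose $\lambda$ so that
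$Q=\{w\in W\mid\varphi(w)\leq\lambda\}$ has the same volume as $\Sigma$. By
homogeneity the average of $\varphi^{2k}$ over $Q$ is $\lambda^{2k}D/(D+2k)$. This
is at most the average over $\Sigma$, because $\varphi\leq\lambda$ on
$Q\setminus\Sigma$ and $\varphi>\lambda$ on $\Sigma\setminus Q$. Hence
$\lambda^2\leq2k/D$. Finally, $B_W^\circ$ contains $(\alpha_k\lambda)^{-1}Q$.
\end{proof}

\end{document}
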